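\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of subdiffusivity for a random walk\\ among moving traps on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athreya, Drewitz and Sun proved that a random walk on $\Z$, conditioned to survive up to
time $t$ among a Poisson system of moving traps, has maximal displacement between
$\alpha t^{1/3}$ and $t^{11/24+\epsilon}$ under the annealed law. We give a short proof
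that treats hard and soft traps, and simple and non-simple walks, together. It rests on a
quantitative Pascal principle, which we read off from a renewal equation. As a by-product,
$t^\epsilon$ is replaced by $(\ln t)^2$, and the jumps of the traps need only have finite
variance.
\end{abstract}

\section{Introduction}

A particle that has to avoid randomly placed traps does best by moving little. Among
immobile Poisson traps on the line, a path conditioned to survive until time $t$ lives on
the scale $t^{1/3}$ \cite{S90,S03}; see \cite{ADS19} for a survey. For moving traps,
Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS12} found the decay rate of the survival
probability. Athreya, Drewitz and Sun \cite{ADS17} then showed that the conditioned walk on
$\Z$ is subdiffusive, with exponent at most $11/24$. \"Oz \cite{O19} adapted their method
to Brownian motion among hard Brownian traps, where he obtained the exponent $5/11$. The
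purpose of this note is to give a short proof of the theorem of \cite{ADS17}.

The model is as follows. Each site of $\Z$ initially carries an independent Poisson number
of traps, with mean $\nu>0$. The traps move as independent copies of a continuous time
random walk $Y$, with jump rate $\rho>0$ and symmetric jump kernel $p_Y$. Let $\xi(s,x)$ be
the number of traps at $x$ at time $s$. A further independent walk $X$ starts from $0$,
with jump rate $\kappa>0$ and a non-degenerate jump kernel $p_X$ of mean zero. It is killed
at rate $\gamma\xi(s,X_s)$, where $\gamma\in(0,\infty]$ and $\infty\cdot0=0$.

For a c\`adl\`ag path $f:[0,t]\to\Z$, averaging over the Poisson system gives the survival
probability
\[
Z^\gamma_{t,f}:=\E^\xi\Big[e^{-\gamma\int_0^t\xi(s,f(s))\dd s}\Big]=e^{-\nu\Phi_t(f)},
\qquad
\Phi_t(f):=\sum_{y\in\Z}\E^Y_y\Big[1-e^{-\gamma\int_0^t\one\{Y_s=f(s)\}\dd s}\Big].
\]
The annealed law of $X$ given survival is
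\[
P^\gamma_t(X\in\cdot):=
\frac{\E^X_0\big[Z^\gamma_{t,X}\one_{X\in\cdot}\big]}{\E^X_0\big[Z^\gamma_{t,X}\big]}.
\]

\subsection{Main Results}

We write $\|f\|_t:=\sup_{s\le t}|f(s)|$.

\subsubsection{Sub-diffusivity of $X$}

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,\infty]$. Assume that $\sum_x e^{\lambda_*|x|}p_X(x)<\infty$ for some
$\lambda_*>0$, and that $\sum_x x^2p_Y(x)<\infty$. Then there is $\alpha>0$ such that, for
all large $t$,
\[
P^\gamma_t\Big(\alpha t^{\frac13}<\|X\|_t<t^{\frac{11}{24}}(\ln t)^2\Big)\ge1-e^{-t^{1/3}}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{ADS17}, where $p_Y$ also has an exponential moment and the
upper bound is $t^{11/24+\epsilon}$. We do not improve the exponent, which is conjectured
there to be $1/3$.

\begin{remark}
The proof in \cite{ADS17} compares $\Phi_t(X)$ with the expected value of
$\max(X+Y)-\min(X+Y)$. To control the error it needs exponential moment bounds for the thin
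points of a random walk and for the holes in its range. It then studies $Y$ as seen from
its maximum, using convergence to the Brownian meander. None of these steps occurs here.
The limit theorems we use are the local central limit theorem and Donsker's theorem.
\end{remark}

\subsubsection{A quantitative Pascal principle}

The Pascal principle states that the constant path is the safest one, that is,
\[
\Delta_t(f):=\Phi_t(f)-\Phi_t(0)\ge0.
\]
We need bounds on the size of $\Delta_t(f)$. Let $S_t(f)$ be the set of sites at which $f$
\emph{rests} during the first half of $[0,t]$:
\[
S_t(f):=\{x\in\Z:\ f\equiv x\text{ on }[j-1,j]\text{ for some integer }1\le j\le t/2\}.
\]

\begin{theorem}\label{thm:pascal}
Let $\gamma\in(0,\infty]$, and let $p_Y$ be symmetric and irreducible with finite variance.
There are $c,C>0$ such that, for all $t\ge2$ and all c\`adl\`ag $f:[0,t]\to\Z$,
\begin{enumerate}
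\item[\rm(a)] $0\le\Delta_t(f)\le C(1+\|f\|_t)$;
\item[\rm(b)] $\displaystyle\Delta_t(f)\ge\frac{c\,n^4}{t^{3/2}\ln n}$ for every integer
$n$ with $4\le n\le|S_t(f)|\wedge\sqrt t$.
\end{enumerate}
\end{theorem}

By (a), confinement to a window of width $t^{1/3}$ costs only $e^{-Ct^{1/3}}$ relative to
the constant path. By (b), resting at many more than $t^{11/24}$ sites costs more than
that. Since a walk that travels far is very likely to rest at many sites,
Theorem~\ref{thm:main} will follow.

\begin{remark}
Our starting point is not new. For Brownian traps that kill on contact, the renewal
equation \eqref{eq:renewal} and its use to compare a path with the constant one are due to
Bray, Majumdar and Blythe \cite{BMB03}. The identity \eqref{eq:identity} is a lattice
version of their argument, with soft killing. The same equation underlies the non-rigorous
study of fluctuations in \cite{ABB05}. On the lattice, the Pascal principle is proved in
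\cite{MOBC04} and \cite[Proposition 2.1]{DGRS12}, and directly in continuous time in
\cite{J26}. The Poisson clock of Section~\ref{sec:renewal} and the comparison scheme of
Section~\ref{sec:strategy} are taken from \cite{ADS17}. What we add is the estimation of
\eqref{eq:identity} from both sides, in particular Lemma~\ref{lem:far}, together with
Lemma~\ref{lem:rest}.
\end{remark}

The letters $c$ and $C$ stand for positive constants that depend only on the model and may
differ between occurrences.

\medskip\noindent
{\bf Layout:} Section~\ref{sec:pascal} proves Theorem~\ref{thm:pascal}.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} for irreducible $p_Y$. This is the
case covered by the argument of \cite{ADS17}, whose bound on holes is applied to $Y$ and
requires irreducibility. As that hypothesis is not in the statement, we remove it in
Appendix~\ref{sec:red}, which is needed for nothing else.

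\section{Proof of Theorem \ref{thm:pascal}}\label{sec:pascal}

We take $\gamma<\infty$ and obtain constants that depend on $\gamma$ only through
$\gamma\wedge1$. The case $\gamma=\infty$ then follows, because $\Phi_t(f)$ increases to
its value at $\gamma=\infty$ as $\gamma\uparrow\infty$.

\subsection{Random walk estimates}

Let $q_u(x):=\P^Y_0(Y_u=x)$ and $D_u(x):=q_u(0)-q_u(x)$. The following facts are standard.

\begin{lemma}\label{lem:kernel}
Both $q_u(0)$ and $D_u(x)$ are non-negative and non-increasing in $u$. For $u>0$ and
$x\in\Z$,
\begin{equation}\label{eq:up}
q_u(0)\le\frac C{\sqrt u},\qquad D_u(x)\le\frac{Cx^2}{u^{3/2}},\qquad
q_u(x)\le\frac C{1+|x|}.
\end{equation}
For $u\ge1$, $x\in\Z$, $|y|\le\sqrt u$ and $0<k\le\sqrt u$,
\begin{equation}\label{eq:low}
q_u(y)\ge\frac c{\sqrt u},\qquad D_u(x)\ge\frac{c\,(x^2\wedge u)}{u^{3/2}},\qquad
\P^Y_0\Big(\sup_{s\le u}Y_s<k\Big)\ge\frac{ck}{\sqrt u}.
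\end{equation}
\end{lemma}

\begin{proof}
Put $\psi(\theta):=\rho\sum_xp_Y(x)(1-\cos\theta x)$. On $[-\pi,\pi]$ we have
$c\theta^2\le\psi(\theta)\le C\theta^2$ and $|\psi'(\theta)|\le C|\theta|$. Fourier
inversion gives
\[
q_u(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{-u\psi(\theta)}\cos(\theta x)\dd\theta,\qquad
D_u(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{-u\psi(\theta)}(1-\cos\theta x)\dd\theta.
\]
This yields the signs, the monotonicity and the first two bounds in \eqref{eq:up}. For the
third, integrate by parts to get
$|x|q_u(x)\le C\int u|\theta|e^{-cu\theta^2}\dd\theta\le C$.

The local central limit theorem says that $\sqrt u\,q_u(y)-\varphi(y/\sqrt u)\to0$
uniformly in $y$, where $\varphi$ is a centred Gaussian density. With irreducibility, it
gives the first bound in \eqref{eq:low}. The second follows by restricting the integral for
$D_u(x)$ to $|\theta|\le u^{-1/2}$. Finally, L\'evy's reflection inequality
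$\P^Y_0(\sup_{s\le u}Y_s\ge k)\le\P^Y_0(|Y_u|\ge k)$ reduces the third bound to the first.
\end{proof}

\subsection{Rewriting in terms of a renewal equation}\label{sec:renewal}

Give the trap $Y$ an independent Poisson clock of rate $\gamma$, and let $\Q$ be the sum
over $y\in\Z$ of the laws of trap and clock when $Y_0=y$. Since $p_Y$ is symmetric,
$\Q(Y_r=x)=1$ for all $r$ and $x$. On this event, the path run backwards from time $r$ is a
copy of $Y$ started at $x$.

Let $T_f$ be the first time $s\le t$ at which the clock rings and $Y_s=f(s)$, with
$T_f=\infty$ if there is none. Under $\Q$, the time $T_f$ has density
\[
m_f(s):=\gamma\,\Q\big(T_f>s,\ Y_s=f(s)\big)\quad\text{on }[0,t],\qquad\text{and}\qquad
\Phi_t(f)=\Q(T_f\le t)=\int_0^tm_f(s)\dd s .
\]
By the Markov property at $T_f$, for every Borel set $B\subset[0,r\wedge t]$,
\begin{equation}\label{eq:markov}
\Q(T_f\in B,\ Y_r=x)=\int_Bm_f(s)\,q_{r-s}(x-f(s))\dd s .
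\end{equation}
Splitting $\{Y_r=f(r)\}$ according to whether $T_f>r$ therefore gives
\begin{equation}\label{eq:renewal}
\frac{m_f(r)}\gamma+\int_0^rm_f(s)\,q_{r-s}(f(r)-f(s))\dd s=1,\qquad 0\le r\le t.
\end{equation}
We write $m_0$ for the density of the constant path $0$, and
$\phi(v):=\Phi_v(0)=\int_0^vm_0(s)\dd s$.

\begin{lemma}\label{lem:identity}
For every $f$,
\begin{equation}\label{eq:identity}
\Delta_t(f)=\iint_{0<s<r<t}m_f(s)\,D_{r-s}(f(r)-f(s))\,m_0(t-r)\dd s\dd r .
\end{equation}
Moreover $m_0$ is non-increasing, and for $v\ge1$,
\begin{equation}\label{eq:m0}
c\sqrt v\le\phi(v)\le C\sqrt v,\qquad m_0(v)\le C/\sqrt v .
\end{equation}
\end{lemma}

\begin{proof}
For the constant path at time $t-s$, equation \eqref{eq:renewal} reads
\begin{equation}\label{eq:dual}
\frac{m_0(t-s)}\gamma+\int_s^tq_{r-s}(0)\,m_0(t-r)\dd r=1 .
\end{equation}
Integrate \eqref{eq:dual} against $m_f(s)\dd s$, integrate \eqref{eq:renewal} against
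$m_0(t-r)\dd r$, and subtract. The terms with $1/\gamma$ cancel, and \eqref{eq:identity}
remains.

By time reversal, $m_0(v)=\gamma\E^Y_0[\exp(-\gamma\int_0^v\one\{Y_s=0\}\dd s)]$, which is
non-increasing. Hence $m_0(v)\le\phi(v)/v$. Now use \eqref{eq:renewal} with $f\equiv0$. At
$r=v$ it gives $\phi(v)q_v(0)\le1$, and integrated over $r\in[0,v]$ it gives
$v\le\phi(v)\big(1/\gamma+\int_0^vq_u(0)\dd u\big)$. Lemma~\ref{lem:kernel} turns these
into \eqref{eq:m0}.
\end{proof}

\subsection{Proof of the two bounds}

\begin{proof}[Proof of Theorem \ref{thm:pascal}(a)]
The integrand in \eqref{eq:identity} is non-negative, so $\Delta_t(f)\ge0$.

For the upper bound, put $a:=2+\|f\|_t$ and write $\Delta_t(f)=\int_0^tm_f(s)h(s)\dd s$,
where
\[
h(s):=\int_0^vD_u(f(s+u)-f(s))\,m_0(v-u)\dd u,\qquad v:=t-s .
\]
By \eqref{eq:dual}, $h(s)\le1$. By \eqref{eq:up}, the factor $D_u$ is at most
$C(u^{-1/2}\wedge a^2u^{-3/2})$, whose integral over $u>0$ is at most $Ca$. If $v\ge a^2$,
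we split the integral at $u=v/2$ and use \eqref{eq:m0} to get
\[
h(s)\le Ca\,m_0(v/2)+Ca^2v^{-3/2}\phi(v)\le Ca/\sqrt v .
\]
So for every $s$ we have $h(s)\le Ca/\sqrt{v+a^2}\le Ca\,q_{v+a^2}(-f(s))$, by
\eqref{eq:low}. Then \eqref{eq:markov} gives
\[
\Delta_t(f)\le Ca\,\Q(T_f\le t,\ Y_{t+a^2}=0)\le Ca. \qedhere
\]
\end{proof}

For (b) we show that the times $T_f$ cannot be concentrated on the visits of $f$ to the
neighbourhood of any one site.

\begin{lemma}\label{lem:far}
Let $4\le n\le|S_t(f)|\wedge\sqrt t$. For $z\in\Z$ put
$B_z:=\{s\in[0,t/2]:|f(s)-z|>n/8\}$. Then
\[
\int_{B_z}m_f(s)\dd s\ge\frac{c\,n^2}{\sqrt t\,\ln n}.
\]
\end{lemma}

\begin{proof}
At most $n/2+1$ sites satisfy $|x-z|<n/4$. So we can choose $S\subset S_t(f)$ with
$n/4\le|S|\le n$ and $|x-z|\ge n/4$ for all $x\in S$.

Fix $x\in S$, and $j\le t/2$ with $f\equiv x$ on $[j-1,j]$. Consider the event that
\begin{itemize}
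\item $Y\equiv x$ on $[j-1,j]$, and the clock rings during this interval;
\item $|Y_s-z|>n/8$ for all $s\le j$.
\end{itemize}
Run $Y$ backwards from $Y_j=x$. For the second condition it is enough that its displacement
towards $z$ stays below $n/8$. By the last bound in \eqref{eq:low}, the event therefore has
$\Q$-measure at least $e^{-\rho}(1-e^{-\gamma})\,cn/\sqrt t$.

On this event $T_f\le j$, and $T_f\in B_z$ because $f(T_f)=Y_{T_f}$. So \eqref{eq:markov}
and the last bound in \eqref{eq:up} give
\[
\frac{cn}{\sqrt t}\le\Q\big(T_f\in B_z\cap[0,j],\ Y_j=x\big)
\le C\int_{B_z}\frac{m_f(s)}{1+|x-f(s)|}\dd s .
\]
Now sum over $x\in S$, and use that $\sum_{x\in S}(1+|x-y|)^{-1}\le C\ln n$ for every $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pascal}(b)]
In \eqref{eq:identity} keep only the pairs with $r>t/2$ and $s\in B_{f(r)}$. For these,
Lemma~\ref{lem:kernel} gives
\[
D_{r-s}(f(r)-f(s))\ge D_t(f(r)-f(s))\ge cn^2t^{-3/2}.
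\]
Integrate over $s$ by Lemma~\ref{lem:far}, and then over $r$ by \eqref{eq:m0}:
\[
\Delta_t(f)\ge\frac{cn^2}{t^{3/2}}\cdot\frac{cn^2}{\sqrt t\,\ln n}\cdot\phi(t/2)
\ge\frac{c\,n^4}{t^{3/2}\ln n}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $p_Y$ is irreducible and $t$ is large.

\subsection{The cost of confinement}\label{sec:strategy}

For large $a$ and $t\ge a^2$ we have the classical bounds
\begin{equation}\label{eq:ball}
e^{-Ct/a^2}\le\P^X_0(\|X\|_t\le a)\le e^{-ct/a^2}.
\end{equation}
To see this, cut time into blocks of length $a^2$. By Donsker's theorem, from any point of
$[-a,a]$ the walk leaves $[-a,a]$ during a block with probability at least $c$. From any
point of $[-a/2,a/2]$, it stays in $[-a,a]$ throughout a block and ends in $[-a/2,a/2]$
with probability at least $c$. The Markov property gives \eqref{eq:ball}.

Theorem~\ref{thm:pascal}(a) and \eqref{eq:ball} with $a=t^{1/3}$ give
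$\E^X_0[e^{-\nu\Delta_t(X)}]\ge e^{-Kt^{1/3}}$ for some constant $K$. The factor
$e^{-\nu\Phi_t(0)}$ cancels in the definition of $P^\gamma_t$, so
\begin{equation}\label{eq:compare}
P^\gamma_t(X\in\cdot)\le e^{Kt^{1/3}}\,\E^X_0\big[e^{-\nu\Delta_t(X)}\one_{X\in\cdot}\big].
\end{equation}

\subsection{A walk that travels far rests at many sites}

\begin{lemma}\label{lem:rest}
There are $\lambda,M>0$ such that, for all $t\ge2$, $R>0$ and integers $1\le n\le t$,
\[
\P^X_0\big(\|X\|_{t/2}\ge R,\ |S_t(X)|<n\big)\le(Mt)^ne^{-\lambda R}.
\]
\end{lemma}

\begin{proof}
Let $w_j$ be the sum of the absolute values of the jumps of $X$ in $(j-1,j]$. The $w_j$ are
i.i.d., have an exponential moment, and vanish with positive probability. Put $J_0:=0$, let
$J_1<J_2<\cdots$ be the indices $j\ge1$ with $w_j=0$, and let
$V_i:=\sum_{J_{i-1}<j\le J_i}w_j$. The $V_i$ are i.i.d., and
\[
M:=\E^X_0[e^{\lambda V_1}]
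=\P^X_0(w_1=0)\sum_{l\ge0}\E^X_0\big[e^{\lambda w_1}\one_{w_1>0}\big]^l
\]
is finite for small $\lambda>0$, since the last expectation tends to $\P^X_0(w_1>0)<1$ as
$\lambda\downarrow0$.

Suppose that $|S_t(X)|<n$ and that $|X_s|\ge R$ for some $s\le t/2$. Let
$J_{k-1}\le s<J_k$, so that $k\le t$. Consider the running maximum of
\[
0=|X_{J_0}|,\ |X_{J_1}|,\ \dots,\ |X_{J_{k-1}}|,\ |X_s| .
\]
At step $i$ it increases by at most $V_i$. It increases at most $n$ times, because each
increase before the last step occurs at a new site of $S_t(X)$. Hence some $n$ of the
variables $V_1,\dots,V_{\lfloor t\rfloor}$ have sum at least $R$. There are at most $t^n$
choices of indices, and by Markov's inequality each has probability at most
$M^ne^{-\lambda R}$.
\end{proof}

\subsection{Proof of sub-diffusivity}

\begin{proof}[Proof of Theorem \ref{thm:main} for irreducible $p_Y$]
Since $\Delta_t\ge0$, the bounds \eqref{eq:compare} and \eqref{eq:ball} give
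\[
P^\gamma_t\big(\|X\|_t\le\alpha t^{1/3}\big)\le e^{(K-c\alpha^{-2})t^{1/3}}\le e^{-2t^{1/3}}
\]
if $\alpha$ is small enough.

For the upper bound put $R:=\frac13t^{11/24}(\ln t)^2$ and
$n:=\lceil t^{11/24}\sqrt{\ln t}\,\rceil$. On $\{|S_t(X)|\ge n\}$,
Theorem~\ref{thm:pascal}(b) gives $\Delta_t(X)\ge ct^{1/3}\ln t$. On the complement we use
$\Delta_t\ge0$ and Lemma~\ref{lem:rest}, noting that $n\ln(Mt)=o(R)$. By
\eqref{eq:compare},
\begin{equation}\label{eq:half}
P^\gamma_t\big(\|X\|_{t/2}\ge R\big)
\le e^{Kt^{1/3}}\big(e^{-c\nu t^{1/3}\ln t}+e^{-\lambda R/2}\big)\le e^{-2t^{1/3}}.
\end{equation}

The second half of $[0,t]$ is handled by symmetry. Under $\P^X_0$, the path
$\widehat X_s:=X_t-X_{(t-s)-}$, $s\in[0,t]$, has the same law as $X$. Also
$\Phi_t(\widehat X)=\Phi_t(X)$, because the trap path under $\Q$ is invariant under time
reversal, translation and reflection. So \eqref{eq:half} holds for $\widehat X$ too. Since
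$\|X\|_t\le\|X\|_{t/2}+2\|\widehat X\|_{t/2}$ almost surely, we conclude that
$P^\gamma_t(\|X\|_t\ge3R)\le2e^{-2t^{1/3}}$.
\end{proof}

\appendix
\section{Reducible trap kernels}\label{sec:red}

Let the support of $p_Y$ generate $d\Z$ with $d\ne1$. In Section~\ref{sec:main} we may
define $\Delta_t$ by subtracting from $\Phi_t$ any quantity that does not depend on the
path.

If $d=0$, the traps do not move, and
$(1-e^{-\gamma})|S_t(f)|\le\Phi_t(f)\le1+2\|f\|_t$. Section~\ref{sec:main} then applies
with $\Delta_t:=\Phi_t$.

Let $d\ge2$, and let $G\subset\{0,\dots,d-1\}$ be the set of residues modulo $d$ that $X$
can visit. From now on $\Q$, $q$, $D$, $m_0$ and $\phi$ refer to the irreducible walk
$Y/d$. A superscript $A$ means that the clock runs only at times in $A$. Traps keep their
residue, so for a path $f$ with residues in $G$,
\[
\Phi_t(f)=\sum_{i\in G}\Phi^{A_i}_t(g),\qquad g:=\lfloor f/d\rfloor,\qquad
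A_i:=\{s\le t:f(s)\equiv i\bmod d\}.
\]
Put $\Delta_t(f):=\Phi_t(f)-|G|\phi(t)\ge-C\sqrt t$. Switching the clock off can only
decrease $\Phi$, so the upper bound in Theorem~\ref{thm:pascal}(a) persists, and so does
\eqref{eq:compare}.

Let $\ell:=t^{2/3}$. Call $A$ \emph{dense} if it has measure at least $\delta\ell$ in every
interval of length $\ell$ in $[0,t]$. The chain $X\bmod d$ is irreducible on $G$. Whatever
its past, it spends the second half of a time block of length $2$ at $i$ with probability
at least $c$. For small $\delta$, a binomial tail bound and a union bound show that all the
$A_i$ are dense outside an event of $\P^X_0$-probability $e^{-c\ell}$. By
\eqref{eq:compare} and $\Delta_t\ge-C\sqrt t$, this event also has
$P^\gamma_t$-probability at most $e^{-c\ell}$.

It therefore suffices to prove the lower bounds in Theorem~\ref{thm:pascal}, for large $n$
and $t$, when all the $A_i$ are dense and up to an additive error $Ct^{1/3}$. Such an error
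only changes $K$. As before we may take $\gamma<\infty$. With
$u^A_g(r):=\Q(T^A_g>r,\,Y_r=g(r))$ and $m^A_g:=\gamma\one_Au^A_g$, the renewal equation
becomes
\begin{equation}\label{eq:renA}
u^A_g(r)+\int_0^rm^A_g(s)\,q_{r-s}(g(r)-g(s))\dd s=1 .
\end{equation}

\medskip\noindent
\emph{Step 1: if $A$ is dense and $v\in\{t/2,t\}$, then $\Phi^A_v(0)\ge\phi(v)-C\sqrt\ell$.}
Write $u$ and $m$ for $u^A_0$ and $m^A_0$. Integrating \eqref{eq:renA} against
$m_0(v-r)\dd r$ and using \eqref{eq:dual}, we get
\[
\phi(v)-\Phi^A_v(0)\le\int_0^vu(r)\,m_0(v-r)\dd r .
\]
As $u\le1$, the part $r>v-2\ell$ contributes at most $\phi(2\ell)\le C\sqrt\ell$. Let
$r\le v-2\ell$. For $r'\ge r$, equation \eqref{eq:renA} and the monotonicity of
$q_\cdot(0)$ give $u(r)\le u(r')+\int_r^{r'}m(s)q_{r'-s}(0)\dd s$. Integrating over
$r'\in A\cap[r,r+\ell]$ yields
$\delta\ell\,u(r)\le(1/\gamma+C\sqrt\ell)\int_r^{r+\ell}m(s)\dd s$. Hence, by the
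monotonicity of $m_0$, \eqref{eq:m0}, \eqref{eq:low} and \eqref{eq:renA},
\[
\int_0^{v-2\ell}u(r)m_0(v-r)\dd r\le C\sqrt\ell\int_0^{v-\ell}m(s)m_0(v-s)\dd s
\le C\sqrt\ell\int_0^vm(s)q_{v-s}(0)\dd s\le C\sqrt\ell .
\]

\medskip\noindent
\emph{Step 2: the lower bounds.} Let $A=A_i$ and $A':=t-A$, which is also dense. Integrate
\eqref{eq:renA} for $(0,A')$ at time $t-s$ against $m^A_g(s)\dd s$, integrate
\eqref{eq:renA} for $(g,A)$ against $m_0^{A'}(t-r)\dd r$, and subtract. Since
$m^A_g(s)u_0^{A'}(t-s)=u^A_g(s)m_0^{A'}(t-s)$, we obtain
\begin{equation}\label{eq:idA}
\Phi^A_t(g)-\Phi^{A'}_t(0)
=\iint_{0<s<r<t}m^A_g(s)\,D_{r-s}(g(r)-g(s))\,m_0^{A'}(t-r)\dd s\dd r\ge0 .
\end{equation}
Summing over $i$ and using Step 1 gives $\Delta_t(f)\ge-Ct^{1/3}$.

If $|S_t(f)|\ge n$, then for some $i$ the path $g$ rests at $\lceil n/d\rceil$ or more
sites during unit intervals contained in $A_i$. The proof of Lemma~\ref{lem:far} needs the
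clock to run only on these intervals, so it applies to $m_g^{A_i}$. The proof of (b) then
bounds \eqref{eq:idA} below by $cn^4/(t^{3/2}\ln n)$, with $\phi(t/2)$ replaced by
$\Phi^{A'}_{t/2}(0)$, which is at least $c\sqrt t$ by Step 1. Thus
$\Delta_t(f)\ge cn^4/(t^{3/2}\ln n)-Ct^{1/3}$, as required. \qed

\end{document}
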